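\documentclass[12pt,fleqn]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}_r}
\newcommand{\Cyl}{\mathscr{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\dd}{\mathrm{d}}

\title{Maximal Chiral Subalgebras in 2d pAQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

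\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
In this article we determine all chiral observables of the massless scalar field, on every two-dimensional globally hyperbolic spacetime, within perturbative algebraic quantum field theory (pAQFT). Crawford, Rejzner and Vicedo embedded an algebra of functionals of the chiral current into the full algebra. We show that the image is exactly the commutant of the anti-chiral stress-energy tensor, and exactly the fixed-point algebra of the anti-chiral conformal group. This holds for both the classical and the quantised theory, with non-polynomial functionals included. It follows that the chiral algebra is maximal, in the sense of a universal property. We also rebuild the full algebra from its two chiral halves and a zero mode. For several scalar fields, maximality persists on the line but fails on the circle. There we prove that a polynomial classical invariant can be quantised only if it factors through the Yang--Mills algebra, and for two fields we find all polynomial quantum invariants.
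\end{abstract}

\section{Introduction}

There are two ways of saying what the chiral sector of a two-dimensional conformal field theory is. One may build it up from fields which depend on a single null coordinate. Alternatively, one may cut it out of the full theory, as the set of observables that are unaffected when the other null coordinate is reparametrised. The first approach gives an algebra in which one can compute, but no guarantee that nothing has been left out. The second is complete by definition, but does not tell us what the observables are.

In pAQFT, the first approach was developed by Crawford, Rejzner and Vicedo \cite{CRV22}, following \cite{CRV21}. They attach classical and quantum algebras to the space of null geodesics of a spacetime. Their main theorems map these algebras naturally into the on-shell algebras of the massless scalar field. They also propose a universal property for a chiral subalgebra to be \emph{maximal}, and raise the problem of assembling a theory from its chiral sectors, but leave both questions open.

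The second approach goes back to Rehren \cite{Reh00}, who studied nets of von Neumann algebras in a vacuum representation. Benini, Giorgetti and Schenkel \cite{BGS22} gave it a locally covariant form, as a right adjoint functor which takes diffeomorphism invariants. They evaluated this functor on the canonical commutation relation algebra of the Abelian current. That algebra is generated by smeared linear fields, so it contains neither Wick powers, such as the stress-energy tensor, nor non-polynomial observables.

To compare the two approaches in pAQFT, one needs a class of functionals which really forms an algebra. Hawkins, Rejzner and Visser \cite{HRV23} have shown that the microcausal functionals, used in \cite{CRV22}, are not closed under the Peierls bracket. We therefore work with their \emph{equicausal} functionals, which include all local functionals and all Wick polynomials.

We consider $d$ massless scalar fields, the model of \cite{CRV22} being $d=1$, and prove the following.
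\begin{enumerate}
\item For $d=1$, on every spacetime, the image of the chiral algebra equals the commutant of the anti-chiral algebra, the commutant of the anti-chiral stress-energy tensor, and the algebra of anti-chiral conformal invariants. The same holds for all $d$ if the Cauchy surfaces are not compact (Theorems \ref{thm:classical} and \ref{thm:quantum}).
\item For all $d$, the full algebra is obtained from the two chiral algebras by adjoining a zero mode, with an explicit product (Theorem \ref{thm:reconstruction}).
\item The chiral algebra is maximal if and only if $d=1$ (Theorem \ref{thm:maximal}).
\item For $d\ge2$ on the cylinder, some classical invariants have no invariant quantisation, whatever counterterms are used (Theorem \ref{thm:YM}). For $d=2$, the polynomial quantum invariants are generated by the chiral algebra and one Noether charge (Corollary \ref{cor:two}).
\end{enumerate}

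The last item is related to work in string theory. The extra classical invariants include the charges of Pohlmeyer \cite{Poh82}, and polynomial invariants of this kind were classified within an ansatz by Dolgushev and Lyakhovich \cite{DL99}. That work and the work of Bahns \cite{Bah04} show that the normally ordered charges are anomalous. The expectation that the Yang--Mills equations govern the anomaly of a Wilson loop is familiar in string theory, and Schreiber \cite{Sch04} applied it to the Pohlmeyer charges. Our contribution here is a proof of the obstruction which allows arbitrary equicausal counterterms, and the resulting classification for $d=2$. For $d\geq3$ we do not prove that it is the only obstruction.

\section{Configurations and Functionals}

\subsection{Solutions in Terms of Currents}

The objects of $\mathsf{CLoc}$ are connected, oriented and time-oriented, globally hyperbolic 2d spacetimes. Its morphisms are the conformal embeddings which preserve both orientations and have causally convex image. A spacetime has two spaces of null geodesics, with projections $\pi_{\ell/r}:\M\to\M_{\ell/r}$. Each is an oriented $1$-manifold diffeomorphic to any Cauchy surface, and a morphism $\chi$ induces oriented embeddings $\chi_{\ell/r}$ between them.

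The basic examples are Minkowski space $\mathbb M^2$, with null coordinates $u=t-x$ and $v=t+x$, and its quotient $\Cyl$ by $(u,v)\sim(u-2\pi,v+2\pi)$. In both cases $u$ is a coordinate on $\M_\ell$ and $v$ is one on $\M_r$. We need one geometric result, which refines the embedding theorems used in \cite{BGS22}.

\begin{theorem}[{\cite[\S2]{CRV22}}]\label{thm:embed}
Let $\Sigma$ be a smooth spacelike Cauchy surface of $\M$, and let $\Sigma_0$ be the surface $t=0$ of $\M_0\in\{\mathbb M^2,\Cyl\}$. Every oriented diffeomorphism $\Sigma\to\Sigma_0$ extends to a morphism $\M\to\M_0$.
\end{theorem}

Thus we may assume that $\Sigma_0\subset\M\subseteq\M_0$. We call $\M$ \emph{planar} if $\M_0=\mathbb M^2$, and \emph{cylindrical} otherwise.

Write $\fE$ for smooth functions and $\fD$ for test functions. Let $\Sol(\M)\subset\fE(\M;\R^d)$ be the space of solutions of $\partial_u\partial_v\phi=0$. Restriction identifies $\Sol(\M_0)$ with $\Sol(\M)$. A solution has two \emph{currents}, $j_\ell=\partial_u\phi$ and $j_r=\partial_v\phi$. Invariantly, these are one-forms on $\M_\ell$ and $\M_r$, and
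\begin{equation}\label{eq:natural}
j_\ell(\chi^*\phi)=\chi_\ell^*\,j_\ell(\phi)
\end{equation}
for every morphism $\chi$. Two solutions have the same $j_\ell$ precisely when they differ by $\pi_r^*f$ for some $f\in\fE(\M_r;\R^d)$.

Fix a real test density $\mu$ on $\M$ of total mass $1$, and set
\[
q(\phi)=\int_\M\phi\,\mu,\qquad \Lambda\phi=(j_\ell,j_r,q).
\]
In the planar case $\Lambda$ is a bijection from $\Sol(\M)$ to the space of all such triples. In the cylindrical case it is a bijection onto the triples with $\oint j_\ell=\oint j_r$, and we call this common value $p\in\R^d$.

\subsection{Equicausal Functionals}

On a spacetime, let $V$ be the closed cone of future-pointing causal covectors. On an oriented $1$-manifold, let $V$ be the closed positive half-line in each cotangent space. Put $\Gamma_n=(V^n\cup-V^n)\setminus 0$.

\begin{definition}[\cite{HRV23}]
A compactly supported, Bastiani smooth functional $F$ is \emph{equicausal} if, for every $n\geq1$ and every compact set $C$ of configurations, the distributions $F^{(n)}[\phi]$, $\phi\in C$, form a bounded subset of $\fD'_\Xi$ for some closed cone $\Xi$ disjoint from $\Gamma_n$.
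\end{definition}

This is the equicontinuity condition of \cite{HRV23}, in the equivalent form given by \cite{BDH16}. It is preserved by open embeddings which respect $V$. We write $\fF(\M)$ for the space of restrictions to $\Sol(\M)$ of equicausal functionals on $\M$. For an oriented $1$-manifold $\I$, we write $\fF_c(\I)$ for the equicausal functionals on $\Omega^1(\I;\R^d)$.

In null coordinates the cone $V$ is constant, so the condition can be tested on plane waves. Call a space \emph{flat} if it is a finite disjoint union of copies of $\R$, $\R/2\pi\mathbb Z$, $\mathbb M^2$, $\Cyl$ and a point. A multi-component field is a scalar field on such a union. A \emph{plane wave} $e_k$ is a character of one component, extended by zero.

By the localisation argument of \cite[Lemma 8.1.1]{Hor}, a compactly supported smooth $F$ on a flat space is equicausal if and only if the following holds for each $n$, each compact $C$, and each choice of $n$ components:
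\begin{quote}
(E)\quad Every $\kappa\in\Gamma_n$ has a conic neighbourhood in which $F^{(n)}[\phi](e_{k_1},\dots,e_{k_n})$ decays rapidly in $|k|$, uniformly for $\phi\in C$.
\end{quote}
Smoothness alone provides a compact set $K$ and constants $c$, $N$ such that
\begin{equation}\label{eq:order}
|F^{(n)}[\phi](f_1,\dots,f_n)|\le c\prod_i\|f_i\|_{C^N(K)}\qquad(\phi\in C).
\end{equation}

The next lemma lets us move functionals between dimensions one and two in both directions.

\begin{lemma}\label{lem:transfer}
Let $X,Y$ be flat and let $L:\fE(Y)\to\fE(X)$ be continuous and linear. Suppose that, on each component of $Y$, $Le_k$ is the sum of a remainder $r_k$ and finitely many terms $m(k)e_{Ak}$, where
\begin{enumerate}
\item $(1+|k|)^Nr_k$ is bounded in $\fE(X)$ for every $N$;
\item $A$ is linear and $m$ is polynomially bounded;
\item for each non-zero $\kappa\in\pm V$, either $A\kappa\in\pm V\setminus0$, with the same sign, or $m$ decays rapidly in a conic neighbourhood of $\kappa$.
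\end{enumerate}
Then $F\circ L$ is equicausal whenever $F$ is.
\end{lemma}

\begin{proof}
Since $L$ is continuous, $F\circ L$ is smooth and compactly supported, and $L$ sends compact sets to compact sets. Fix $\kappa\in V^n\setminus0$; the other sign is treated in the same way. Expand $F^{(n)}[L\phi](Le_{k_1},\dots,Le_{k_n})$ multilinearly and consider one term.

If $\kappa_i\neq0$, then $|k_i|\geq c|k|$ near $\kappa$. So if such a slot contains a remainder, or a factor $m$ which decays rapidly near $\kappa_i$, the term decays rapidly by \eqref{eq:order}.

Otherwise, let $S$ be the set of slots containing remainders. Put $\kappa'_i=0$ for $i\in S$, and $\kappa'_i=A_i\kappa_i$ for $i\notin S$. Then $\kappa'\in V^n\setminus0$. Multiply each remainder by a fixed cutoff equal to $1$ near $\operatorname{supp}F$, and expand it in plane waves $e_{\eta_i}$. The coefficients decay rapidly in $\eta$, uniformly in $k$.

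Take $\delta>0$ small and $k$ in a small conic neighbourhood of $\kappa$. If $|\eta|\le\delta|k|$, then $((\eta_i)_{i\in S},(A_ik_i)_{i\notin S})$ lies in the neighbourhood of $\kappa'$ given by (E), and has size at least $c'|k|$. This region therefore contributes a rapidly decaying amount. So does the region $|\eta|>\delta|k|$, by \eqref{eq:order} and the decay of the coefficients.
\end{proof}

We apply the lemma to three maps. First, take $\delta_\epsilon\in\fD(-\epsilon,\epsilon)$ with integral $1$. As in \cite{CRV22}, extend $j_\ell$ off shell by
\[
(j_{\ell,\epsilon}\phi)(u)=\int\delta_\epsilon(y)\,(\partial_u\phi)(u,y-u)\,\dd y,
\]
and do the same for $j_r$. The map $j_{\ell,\epsilon}$ sends $e^{i(ku+lv)}$ to $ik\,\hat\delta_\epsilon(l)\,e^{i(k-l)u}$. The multiplier decays rapidly near directions with $l\neq0$, while $(k,0)\mapsto k$ respects the cones. Also $q(e_k)$ decays rapidly. Hence the lemma applies to $j_{\ell,\epsilon}$ and to $\Lambda_\epsilon=(j_{\ell,\epsilon},j_{r,\epsilon},q)$, which agrees with $\Lambda$ on solutions.

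Secondly, we define a map $\sigma$ from triples to $\Sol(\M_0)$ with $\sigma\Lambda=\mathrm{id}$. In the planar case $\sigma=\Lambda^{-1}$. In the cylindrical case, we first replace the means of $j_\ell$ and $j_r$ by their average, and then apply $\Lambda^{-1}$. For $|k|\geq1$,
\[
\sigma(e_k,0,0)=\frac{e^{iku}-q(e^{iku})}{ik},
\]
and similarly for the second slot. The other plane waves have bounded image and can be absorbed in the remainder. So the lemma applies to $\sigma$.

Lastly, put $s(j)=\sigma(j,\bar j,0)$, where $\bar j$ is zero in the planar case and the mean of $j$ in the cylindrical case. The lemma applies for the same reason, and $j_\ell\circ s=\mathrm{id}$.

\begin{proposition}\label{prop:onshell}
The space $\fF(\M)$ consists exactly of the functionals $f\circ\Lambda$, with $f$ an equicausal functional of $(j_\ell,j_r,q)$. In particular $\fF(\M)=\fF(\M_0)$. Moreover, $\theta G=G\circ j_\ell$ defines an injective map $\theta:\fF_c(\M_\ell)\to\fF(\M)$.
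\end{proposition}

\begin{proof}
Equicausal functionals on $\M$ are the same as those on $\M_0$ with support in $\M$. If $F$ is equicausal on $\M_0$, then $f=F\circ\sigma$ is equicausal and $F=f\circ\Lambda$ on solutions.

Conversely, if $f$ is equicausal, then so is $f\circ\Lambda_\epsilon$. Its support lies in the union of $\operatorname{supp}\mu$ and an $\epsilon$-neighbourhood of a fixed compact subset of $\Sigma_0$. For small $\epsilon$ this is contained in $\M$. The same argument applies to $G\circ j_{\ell,\epsilon}$. Finally $(\theta G)\circ s=G$, so $\theta$ is injective.
\end{proof}

We write $\theta_r$ for the analogous map on $\fF_c(\M_r)$. The \emph{anti-chiral derivative} of $F\in\fF(\M)$ is the compactly supported distribution on $\M_r$ given by
\[
\langle DF[\phi],f\rangle=F^{(1)}[\phi](\pi_r^*f).
\]

\begin{lemma}\label{lem:D}
Each $DF[\phi]$ is smooth. A functional $F\in\fF(\M)$ lies in the image of $\theta$ if and only if $DF=0$.
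\end{lemma}

\begin{proof}
Smoothness is (E) for $n=1$ and $\kappa=\pm\dd v$. The condition $DF=0$ says that $F$ is constant on the fibres of $j_\ell$. This holds for $F=\theta G$. Conversely, it implies $F=\theta(F\circ s)$, and $F\circ s$ is equicausal by Lemma \ref{lem:transfer}.
\end{proof}

\section{The Classical Theory}

\subsection{Poisson Algebras}

The Peierls bracket is $\{F,G\}=\langle E,F^{(1)}\otimes G^{(1)}\rangle$. On $\mathbb M^2$, $E$ is $-\frac14(\operatorname{sgn}(u-u')+\operatorname{sgn}(v-v'))$ times the identity matrix, and on $\Cyl$ it is the corresponding sum over images. In both cases
\begin{equation}\label{eq:E}
\partial_{u'}E=\tfrac12\delta(u-u'),\qquad \partial_{v'}E=\tfrac12\delta(v-v').
\end{equation}

We use the following result of \cite{HRV23}. \emph{On a globally hyperbolic spacetime, equicausal functionals are closed under the Peierls bracket and under every coefficient of the star product of a Hadamard distribution.} Since $E$ is a bisolution, the bracket descends to $\fF(\M)$. We denote this Poisson algebra by $\fP(\M)$.

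The chiral bracket on $\fF_c(\I)$ is $\{G,G'\}=\frac12\int_\I G^{(1)}\cdot\dd G'^{(1)}$. By \eqref{eq:E} we have $\{\theta G,\theta G'\}=\{G,G'\}\circ j_\ell$. Composing with $s$ shows that $\{G,G'\}$ is equicausal. We obtain Poisson algebras $\fP_c(\I)$, on which an oriented embedding $\rho$ acts by $G\mapsto G\circ\rho^*$. By \eqref{eq:natural}, $\theta$ is a natural injective homomorphism. This is the classical embedding of \cite{CRV22}, now for equicausal functionals.

For $F\in\fP(\M)$ and $G\in\fP_c(\M_r)$, equation \eqref{eq:E} also gives
\begin{equation}\label{eq:bracket}
\{F,\theta_rG\}[\phi]=\frac12\int DF[\phi]\cdot G^{(1)}[j_r]\,\dd v .
\end{equation}

\subsection{Characterising the Chiral Observables}

The anti-chiral stress-energy tensor is $T(\xi)=\int\xi\,|j_r|^2\,\dd v$, for $\xi\in\fD(\M_r)$. It lies in the image of $\theta_r$. The \emph{anti-chiral conformal group} $\G$ consists of the automorphisms $(u,v)\mapsto(u,\gamma(v))$ of $\M_0$. It acts on $\fF(\M)=\fF(\M_0)$.

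\begin{theorem}\label{thm:classical}
Suppose that $d=1$ or that $\M$ is planar. For $F\in\fP(\M)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ lies in $\theta\fP_c(\M_\ell)$.
\item[(b)] $F$ Poisson commutes with $\theta_r\fP_c(\M_r)$.
\item[(c)] $F$ Poisson commutes with every $T(\xi)$.
\item[(d)] $F$ is invariant under $\G$.
\end{enumerate}
Conditions (a) and (b) are equivalent for all $d$ and all $\M$.
\end{theorem}

\begin{proof}
Linear functionals $G$ are allowed in \eqref{eq:bracket}, so (b) says that $DF=0$. By Lemma \ref{lem:D} this is (a). Condition (a) implies (d) by \eqref{eq:natural}. Next,
\begin{equation}\label{eq:T}
\{F,T(\xi)\}=\int\xi\,j_r\cdot DF\,\dd v
\end{equation}
is the derivative of $F$ along the flow of $\xi\partial_v$. Thus (d) implies (c), and (c) is equivalent to invariance under these flows. It remains to deduce $DF=0$ from (c).

Let $\M$ be planar. There is a compact interval $K\subset\M_r$ containing the support of every $DF[\phi]$. Choose $\xi$ whose time-one flow $\gamma$ satisfies $\gamma(K)\cap K=\emptyset$. If $f$ is supported outside $\gamma(K)$, then $f\circ\gamma$ is supported outside $K$, so
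\[
F[\phi+\pi_r^*f]=F[\gamma^*\phi+\pi_r^*(f\circ\gamma)]=F[\gamma^*\phi]=F[\phi].
\]
Hence $DF[\phi]$ is supported in $K\cap\gamma(K)$, and vanishes.

Now let $\M$ be cylindrical and $d=1$. By \eqref{eq:T}, the product $j_r\,DF[\phi]$ is zero. Since $DF[\phi]$ is a smooth function, it vanishes whenever the zeros of $j_r$ are isolated. This holds if $j_r$ is a non-zero trigonometric polynomial, and such solutions are dense. As $\langle DF[\phi],f\rangle$ is continuous in $\phi$, we conclude that $DF=0$.
\end{proof}

\begin{remark}
If the compact sets $C$ are replaced by points, the proofs of Lemmas \ref{lem:transfer} and \ref{lem:D} and of Theorem \ref{thm:classical} are unchanged. The characterisation therefore holds also for the compactly supported microcausal functionals of \cite{CRV22}, regarded as a vector space.
\end{remark}

\section{The Quantised Theory}

\subsection{Quantum Chiral Observables}

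We recall the construction of the quantum algebra \cite{CRV21,CRV22}. Consider real symmetric bisolutions $H$ for which $W=H+\frac i2E$ satisfies the microlocal spectrum condition. Any two differ by a smooth bisolution. Set
\begin{equation}\label{eq:star}
F\star_HG=\sum_{n\ge0}\frac{\hbar^n}{n!}\langle W^{\otimes n},F^{(n)}\otimes G^{(n)}\rangle,\qquad
\alpha_wF=\sum_{n\geq0}\frac{\hbar^n}{2^nn!}\langle w^{\otimes n},F^{(2n)}\rangle .
\end{equation}
For smooth $w$, the map $\alpha_w$ preserves equicausality. To see this, expand $w$ in plane waves, as we did with the remainders in Lemma \ref{lem:transfer}.

An element of $\fA(\M)$ is a family $F_H\in\fF(\M)[[\hbar]]$ with $F_{H'}=\alpha_{H'-H}F_H$. Morphisms act by $(\fA\chi\,F)_H=F_{\chi^*H}\circ\chi^*$. A family is determined by its component at
\[
H_0=h(u-u')+h(v-v'),\qquad
h(y)=\begin{cases}-\frac1{4\pi}\log|y|&\text{on }\mathbb M^2,\\[2pt]
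-\frac1{4\pi}\log|2\sin\frac y2|&\text{on }\Cyl,\end{cases}
\]
taken as a multiple of the identity matrix. Unless stated otherwise, we identify an observable with this component. Proposition \ref{prop:onshell} then gives $\fA(\M)=\fA(\M_0)$.

The algebra $\fA_c(\I)$ is defined by the same formulae on $\fF_c(\I)[[\hbar]]$. Here $E$ is replaced by $\frac12\delta'(u-u')$, and $H$ ranges over the smooth real symmetric perturbations of $-h''(u-u')$. This class is stable under oriented embeddings $\rho$, since $\log\frac{\rho(u)-\rho(u')}{u-u'}$ is smooth. We put
\[
(\theta G)_H=G_{(j_\ell\otimes j_\ell)H}\circ j_\ell .
\]

\begin{proposition}\label{prop:qembed}
The products on $\fA(\M)$ and $\fA_c(\I)$ are well defined, and $\theta:\fA_c(\M_\ell)\to\fA(\M)$ is a natural injective $*$-homomorphism. Its image commutes with that of $\theta_r$.
\end{proposition}

\begin{proof}
The distribution $W_0=H_0+\frac i2E$ on $\M_0$ is translation invariant. Convolving with an approximate identity gives smooth bisolutions $W_\nu$ which converge to it in $\fD'_{\mathrm{WF}(W_0)}$. Each term of the product \eqref{eq:star} is therefore the limit of the corresponding term for $W_\nu$.

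The projection $R=\sigma\Lambda_\epsilon$ onto solutions satisfies $(R\otimes R)W_\nu=W_\nu$. So these terms involve only derivatives along $\Sol(\M)$, and the product descends to $\fF(\M)[[\hbar]]$. The same observation applies to $\alpha_w$.

The kernel $(j_\ell\otimes j_\ell)W_\nu$ is a mollification of the chiral two-point function, while $(j_\ell\otimes j_r)W_\nu=0$ and $(j_r\otimes j_\ell)W_\nu=0$. Using the chain rule and passing to the limit, we find
\[
\theta G\star\theta G'=(G\star G')\circ j_\ell,\qquad
\theta G\star\theta_rG'=\theta G\cdot\theta_rG'=\theta_rG'\star\theta G .
\]
Composing the first identity with $s$ shows that $G\star G'$ has equicausal coefficients. Compatibility with the maps $\alpha_w$ is again the chain rule. Injectivity is Proposition \ref{prop:onshell}, and naturality follows from \eqref{eq:natural}.
\end{proof}

We can now state our main result. In it, $T(\xi)$ is normally ordered with respect to $H_0$; any other choice changes it by a constant.

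\begin{theorem}\label{thm:quantum}
Suppose that $d=1$ or that $\M$ is planar. Then, with commutants taken in $\fA(\M)$,
\[
\theta\fA_c(\M_\ell)=\big(\theta_r\fA_c(\M_r)\big)'=\{T(\xi)\,|\,\xi\in\fD(\M_r)\}'=\fA(\M)^{\G}.
\]
The first equality holds for all $d$ and all $\M$.
\end{theorem}

\begin{proof}
Let $N$ be any of the last three spaces. It contains $\theta\fA_c(\M_\ell)$ by Proposition \ref{prop:qembed}. Moreover, $\hbar F\in N$ implies $F\in N$.

Take $F=\sum\hbar^nF_n\in N$. We have $[F,G]_\star=i\hbar\{F_0,G_0\}+O(\hbar^2)$, and $\G$ acts classically modulo $\hbar$. So $F_0$ satisfies the corresponding condition of Theorem \ref{thm:classical}, and $F_0=\theta G_0$ for some $G_0\in\fF_c(\M_\ell)$. Then $(F-\theta G_0)/\hbar$ lies in $N$. Repeating the argument gives $F=\theta(\sum\hbar^nG_n)$.
\end{proof}

\begin{remark}
The two chiral algebras are thus each other's commutants, so their intersection is the centre of both. By Lemma \ref{lem:D} it consists of the constants in the planar case, and of the series of smooth functions of $p$ in the cylindrical case.
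\end{remark}

\subsection{Recovering the Full Algebra}

The chiral algebras do not generate $\fA(\M)$, since they are blind to the shift $\phi\mapsto\phi+c$. For the algebra of linear fields, the role of this zero mode is well understood \cite{DM06,Cio09}. We now show that the same picture holds for all equicausal observables.

Let $\mu_{\ell/r}=(\pi_{\ell/r})_*\mu$, which are one-forms of mass $1$ on $\M_{\ell/r}$. Let $\partial_\mu^m$ be the derivative along the variation which adds $\mu_\ell$ and $\mu_r$ to the $m$th components of $j_\ell$ and $j_r$. Write $\mathcal W_{\ell/r}$ for the bidifferential operators contracting one $j_{\ell/r}$-derivative of each factor with the chiral two-point function $-h''+\frac i4\delta'$.

\begin{theorem}\label{thm:reconstruction}
For all $d$ and all $\M$, the algebra $\fA(\M)$ is isomorphic to the algebra of formal series of equicausal functionals $f(j_\ell,j_r,q)$, restricted to $\oint j_\ell=\oint j_r$ in the cylindrical case, with product
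\[
f\star g=\exp\Big(\hbar\mathcal W_\ell+\hbar\mathcal W_r+\frac{i\hbar}4\sum_m\big(\partial_{q_m}\otimes\partial_\mu^m-\partial^m_\mu\otimes\partial_{q_m}\big)\Big)(f\otimes g)\Big|_{\mathrm{diag}} .
\]
The chiral algebras correspond to the functionals of $j_\ell$ alone and of $j_r$ alone.
\end{theorem}

\begin{proof}
Let $Q\phi$ be the constant function $q(\phi)$, and put $H_\mu=(1-Q)^{\otimes2}H_0$. Smearing $H_0$ in one argument gives a smooth solution, so $H_\mu-H_0$ is a smooth bisolution. We may therefore represent $\fA(\M)$ by its components at $H_\mu$.

By Proposition \ref{prop:onshell}, these components are the series $f\circ\Lambda$. As in Proposition \ref{prop:qembed}, their product is obtained by contracting $f$ and $g$ with $(\Lambda\otimes\Lambda)(H_\mu+\frac i2E)$.

The currents annihilate constants, so the current--current blocks of this kernel are those of $W_0$. They give $\mathcal W_\ell+\mathcal W_r$. Since $q\circ(1-Q)=0$, only $E$ contributes to the blocks involving $q$. We have $(q\otimes q)E=0$ by antisymmetry, and $(q\otimes j_{\ell/r})E=\frac12\mu_{\ell/r}$ by \eqref{eq:E}. These give the last term in the exponent.
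\end{proof}

\section{Maximality of Chiral Subalgebras}

\subsection{The Universal Property}

Let $\mathsf{Man}_1^+$ be the category of connected oriented $1$-manifolds and oriented embeddings. The next definition spells out that of \cite[\S5.1]{CRV22}, together with the notion of maximality suggested there.

\begin{definition}
A \emph{chiral subalgebra} $(\fB,N)$ of $\fA$ is a functor $\fB$ on $\mathsf{Man}_1^+$, together with a homomorphism $N_i:\fB(\I)\to\fA(\M)$ for each oriented embedding $i:\I\to\M_\ell$, such that
\begin{equation}\label{eq:square}
\fA\chi\circ N_i=N_{i'}\circ\fB\rho\qquad\text{whenever}\qquad\chi_\ell\circ i=i'\circ\rho .
\end{equation}
It is \emph{maximal} if, for every chiral subalgebra $(\fB',N')$, there is a unique natural transformation $\eta:\fB'\Rightarrow\fB$ with $N'_i=N_i\circ\eta_\I$ for all $i$.
\end{definition}

The maps $\theta_i=\theta\circ\fA_c\,i$ make $\fA_c$ a chiral subalgebra. The classical definitions are the same.

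\begin{theorem}\label{thm:maximal}
The chiral subalgebra $\fA_c$ of $\fA$ is maximal if and only if $d=1$. For every $d$ it has the universal property on the full subcategory of manifolds diffeomorphic to $\R$. Both statements also hold for $\fP_c$ and $\fP$.
\end{theorem}

\begin{proof}
Let $(\fB,N)$ be a chiral subalgebra, and suppose that $d=1$ or $\I\simeq\R$. Choose an isomorphism $i_0:\I\to(\M_0)_\ell$. Every $\chi\in\G$ has $\chi_\ell=\mathrm{id}$. So by \eqref{eq:square}, $N_{i_0}$ takes values in $\fA(\M_0)^{\G}$. By Theorem \ref{thm:quantum}, $\theta_{i_0}$ is an isomorphism onto this algebra. The only possible choice is therefore $\eta_\I=\theta_{i_0}^{-1}\circ N_{i_0}$.

Now let $i:\I\to\M_\ell$ be arbitrary. Take a Cauchy surface of $\M$, and let $\mathcal N\subseteq\M$ be the Cauchy development of the part lying over $i(\I)$. Then $i$ factors through an isomorphism $i_1:\I\to\mathcal N_\ell$. Theorem \ref{thm:embed} provides a morphism $\chi:\mathcal N\to\M_0$ with $\chi_\ell\circ i_1=i_0$. Hence
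\[
\fA\chi\circ N_{i_1}=N_{i_0}=\theta_{i_0}\circ\eta_\I=\fA\chi\circ\theta_{i_1}\circ\eta_\I .
\]
The map $\fA\chi$ is injective, because $\chi^*$ is a bijection on solutions. So $N_{i_1}=\theta_{i_1}\circ\eta_\I$. Applying the inclusion $\mathcal N\subseteq\M$ gives $N_i=\theta_i\circ\eta_\I$.

For naturality, take $\rho:\I\to\mathcal J$ and an isomorphism $i:\mathcal J\to(\M_0)_\ell$. Then
\[
\theta_i\circ\eta_{\mathcal J}\circ\fB\rho=N_i\circ\fB\rho=N_{i\rho}=\theta_{i\rho}\circ\eta_\I=\theta_i\circ\fA_c\rho\circ\eta_\I,
\]
and $\theta_i$ is injective.

Finally, let $d\geq2$, and write $y\wedge z=y_1z_2-y_2z_1$ for $y,z\in\R^d$. On a cylindrical spacetime, consider the Noether charge of rotations of the first two fields. On $\Sigma_0$ it is
\[
J[\phi]=\int_0^{2\pi}\phi\wedge\partial_t\phi\,\dd x .
\]
It is the flux of a conformally invariant conserved current, so it is preserved by all morphisms between cylindrical spacetimes. Averaging over nearby Cauchy surfaces shows that it is the restriction of a local functional. Also $\alpha_wJ=J$ whenever $w$ is a multiple of the identity matrix. Thus $J$ defines an element of $\fA(\M)$, preserved by the same morphisms.

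We obtain a chiral subalgebra by assigning the constants to each interval and the polynomials in $J$ to each circle. Since $J[\phi+c]=J[\phi]+2c\wedge p$ for constant $c$, the element $J$ is not in the image of $\theta$. So $\fA_c$ is not maximal.

The classical proof is identical, using Theorem \ref{thm:classical}.
\end{proof}

\begin{remark}
For $d\geq2$, both $J$ and $p_1$ are invariant under the whole conformal group of $\Cyl$, and \eqref{eq:bracket} gives $\{J,p_1\}=p_2$. The observables common to the left and right invariant algebras therefore need not commute. This realises a possibility anticipated in the conclusion of \cite{CRV22}.
\end{remark}

\subsection{Several Fields on the Cylinder}

The remaining case is that of $\G$-invariants on $\Cyl$ for $d\geq2$. We study it for polynomial functionals. Each solution can be written uniquely as
\[
\phi(u,v)=a(u)+\frac{pu}{2\pi}+b(v),\qquad b(v+2\pi)=b(v)+p,
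\]
where $a$ is periodic with mean zero. The group $\G$ fixes $a$ and reparametrises the path $b$.

Put $b_0=b(0)$. The \emph{signature} of $b$ is the series $S(b)=\sum_wS_w(b)\,w$ over words $w=A_{m_1}\cdots A_{m_n}$ in non-commuting letters $A_1,\dots,A_d$, where
\[
S_w(b)=\int_{0<v_1<\dots<v_n<2\pi}\dd b_{m_1}(v_1)\cdots\dd b_{m_n}(v_n).
\]
It is multiplicative under concatenation of paths \cite{Che57}. A path made of segments parallel to the axes, smoothly parametrised with stops at the corners, has signature
\begin{equation}\label{eq:axes}
e^{t_1A_{m_1}}\cdots e^{t_nA_{m_n}} .
\end{equation}
Every word is obtained by differentiating such a product at $t=0$.

The following lemma is close to the classification in \cite{DL99}. We include a proof which allows arbitrary distributional kernels.

\begin{lemma}\label{lem:signature}
Let $F\in\fF(\Cyl)$ be polynomial and $\G$-invariant. Then $F=\lambda_{a,b_0}(S(b))$ for a unique linear form $\lambda_{a,b_0}$ on $\mathbb C\langle A_1,\dots,A_d\rangle$ which vanishes on words longer than $\deg F$. This form depends polynomially on $(a,b_0)$.
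\end{lemma}

\begin{proof}
Fix $a$ and $b_0$, and suppose first that $b$ is constant near $0$. Then $F$ is a polynomial in $b'\in\fD((0,2\pi);\R^d)$. By invariance, each component $K\in\fD'((0,2\pi)^n)$ of each of its symmetric kernels satisfies
\begin{equation}\label{eq:kernel}
\sum_i\xi(v_i)\,\partial_{v_i}K=0\qquad\text{for all }\xi\in\fD(0,2\pi).
\end{equation}
Where the $v_i$ are distinct, this says that all derivatives of $K$ vanish. So $K$ is constant on each simplex. The resulting piecewise constant kernels are those of a combination of the $S_w$, and so they also satisfy \eqref{eq:kernel}. Subtracting them leaves a solution $K'$ supported on the diagonals.

Suppose that $K'\neq0$. Choose a point $z$ of its support with as many distinct coordinates as possible. Near $z$, the support lies in the linear subspace $Z$ on which the same coordinates coincide. Let $y$ be the transverse variables, given by differences of coinciding coordinates.

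Taking $\xi$ locally constant near the $z_i$ shows that $K'$ is constant along $Z$. Taking $\xi(v)=v-z_i$ near each $z_i$ then gives $y\cdot\partial_yK'=0$. But $K'$ is locally a combination of derivatives of $\delta(y)$, and these all have strictly negative degree. Hence $K'=0$.

For general $b$, choose a smooth non-decreasing $\gamma$ which vanishes near $0$ and satisfies $\gamma(v+2\pi)=\gamma(v)+2\pi$. It is the limit of the diffeomorphisms $(1-\tau)\gamma+\tau\,\mathrm{id}$ as $\tau\searrow0$. So replacing $b$ by $b\circ\gamma$ changes none of $F$, $b_0$ and $S(b)$, and we are in the previous case. Uniqueness and polynomial dependence follow by differentiating \eqref{eq:axes}.
\end{proof}

As an example, abbreviate words by their indices and consider the Pohlmeyer charge
\[
P=S_{1212}+S_{2121}.
\]
Being a cyclic sum, it is unchanged by translations of $v$, and hence by all of $\G$. Its Fourier coefficients, as a polynomial in $j_r$, are bounded and supported on $\sum k_i=0$. Near $\Gamma_n$ the sum of the $n$ frequencies is comparable to $|k|$, so (E) follows from the smoothness of $j_r$. Thus $P$ is a classical invariant in $\fF(\Cyl)$.

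The \emph{Yang--Mills algebra} \cite{CDV02} is the quotient of $\mathbb C\langle A_1,\dots,A_d\rangle$ by the two-sided ideal generated by
\[
Y_n=\sum_m[A_m,[A_m,A_n]]=\sum_m(A_mA_mA_n-2A_mA_nA_m+A_nA_mA_m).
\]

\begin{theorem}\label{thm:YM}
Let $F=\sum\hbar^kF_k\in\fA(\Cyl)$ be $\G$-invariant, with $F_0$ polynomial. Then the forms $\lambda_{a,b_0}$ associated to $F_0$ factor through the Yang--Mills algebra. In particular, for $d\ge2$ there is no such $F$ with $F_0=P$.
\end{theorem}

\begin{proof}
The functional $F_0$ is a classical invariant, so Lemma \ref{lem:signature} applies to it. Let $\chi_\tau$ be the flow of $\xi\partial_v$. The derivative of $\chi_\tau^*H_0$ at $\tau=0$ is $-\omega_\xi/8\pi$, where
\[
\omega_\xi(v,v')=(\xi(v)-\xi(v'))\cot\frac{v-v'}2
\]
is smooth, with $\omega_\xi(v,v)=2\xi'(v)$. Invariance means that $F=(\alpha_{\chi_\tau^*H_0-H_0}F)\circ\chi_\tau^*$. Differentiating in $\tau$ and taking the coefficient of $\hbar$, we get
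\begin{equation}\label{eq:ward}
\int\xi\,b'\cdot DF_1\,\dd v=\frac1{16\pi}\sum_m\langle D_mD_mF_0,\omega_\xi\rangle,
\end{equation}
where $D_m$ is the $m$th component of $D$.

Fix a configuration in which $b$ is constant on an open interval $I'\Subset(0,2\pi)$. Let $S_-$ and $S_+$ be the signatures of the parts of $b$ before and after $I'$, and put $c_w=\lambda_{a,b_0}(S_-wS_+)$. For $f\in\fD(I';\R^d)$, multiplicativity gives $F_0(a,b+f)=\sum_wc_wS_w(f)$.

For scalar functions $f_i\in\fD(I')$ we have
\[
\int_{v_1<v_2<v_3}\dd f_1(v_1)\,\dd f_2(v_2)\,\dd f_3(v_3)=-\int f_1f_3\,\dd f_2 .
\]
Summing over orderings and integrating by parts, we obtain
\begin{align}
D_mD_nF_0(f_1,f_3)&=(c_{mn}-c_{nm})\int f_1\,\dd f_3,\label{eq:second}\\
D_mD_mD_nF_0(f_1,f_2,f_3)&=(c_{mmn}-2c_{mnm}+c_{nmm})\int f_1f_2\,\dd f_3 .\label{eq:third}
\end{align}

Take an interval $I\Subset I'$ and $\xi,\zeta\in\fD(I)$. We differentiate \eqref{eq:ward} along the variation which adds $\zeta$ to $b_n$. Since $\xi b'=0$, the left-hand side becomes $\int\xi\zeta'\,D_nF_1\,\dd v$. Here $D_nF_1$ is smooth by Lemma \ref{lem:D}.

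For the right-hand side, choose $\psi\in\fD(I')$ equal to $1$ near $\bar I$, and write
\begin{gather*}
\omega_\xi=\psi(v)\psi(v')\,\omega_\xi+\xi(v)k(v,v')+\xi(v')k(v',v),\\
k(v,v')=(1-\psi(v'))\cot\frac{v-v'}2 .
\end{gather*}
By \eqref{eq:third}, the first summand contributes
\[
\frac1{8\pi}\,\lambda_{a,b_0}(S_-Y_nS_+)\int\xi'\zeta'\,\dd v .
\]

To treat the other two, let $g$ be a periodic function vanishing near $\bar I$. Adding a multiple of $g$ to $b_m$ leaves $b$ constant on $I$. So \eqref{eq:second} continues to hold for $f_1,f_3\in\fD(I)$, with a new coefficient. It follows that
\[
D_mD_mD_nF_0(f_1,g,f_3)=L_{mn}(g)\int f_1\,\dd f_3
\]
for a distribution $L_{mn}$. The two summands therefore contribute
\[
\frac1{8\pi}\sum_m\int L_{mn}(k(v,\cdot))\,\xi(v)\zeta'(v)\,\dd v,
\]
and $L_{mn}(k(v,\cdot))$ is smooth for $v\in I$.

Altogether, there is a smooth function $U$ on $I$, independent of $\xi$ and $\zeta$, such that
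\[
\int\big(U\xi-\lambda_{a,b_0}(S_-Y_nS_+)\,\xi'\big)\zeta'\,\dd v=0\qquad\text{for all }\xi,\zeta\in\fD(I).
\]
The expression in brackets is then constant and compactly supported in $I$, hence zero. Evaluating it at a simple zero of $\xi$ gives $\lambda_{a,b_0}(S_-Y_nS_+)=0$.

With $a$ and $b_0$ fixed, $S_-$ and $S_+$ can be chosen independently to be any products \eqref{eq:axes}. Differentiating shows that $\lambda_{a,b_0}$ annihilates the ideal. For $F_0=P$ we have $\lambda(Y_1A_1)=-2$, which proves the last claim.
\end{proof}

For two fields this obstruction determines the polynomial quantum invariants completely.

\begin{corollary}\label{cor:two}
Let $d=2$. The $\G$-invariant elements of $\fA(\Cyl)$ with polynomial coefficients are exactly the series
\[
\sum_{k\geq0}\hbar^k\sum_{n=0}^{N_k}\theta G_{k,n}\star J^{\star n},
\]
where each $G_{k,n}\in\fF_c(\Cyl_\ell)$ is polynomial.
\end{corollary}

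\begin{proof}
Such series are invariant, because $J$ and the image of $\theta$ are. Conversely, let $F$ be invariant with polynomial coefficients.

Modulo $Y_1$ and $Y_2$, the commutator $[A_1,A_2]$ is central, so
\[
S(b)=\exp\big(p_1A_1+p_2A_2+\tfrac12(S_{12}-S_{21})[A_1,A_2]\big).
\]
By Theorem \ref{thm:YM}, $F_0$ is therefore a polynomial in $a$, $b_0$, $p$ and
\[
B=S_{12}-S_{21}+2\,b_0\wedge p=\int_0^{2\pi}b\wedge\dd b+b_0\wedge p .
\]
Differentiating the last expression shows that $B$ is unchanged by translations of $v$.

All values of $(b_0,p,B)$ occur. Given $b$ and a point $y\in\R^2$, insert at the start of each period an excursion from $b_0$ to $y$ and back. This changes none of $b_0$, $p$ and $B$. Now translate $v$ so that the path starts at $y$. This replaces $b_0$ by $y$, and preserves $p$, $B$ and $F_0$. Hence the polynomial does not depend on $b_0$.

Put $\tilde a(u)=a(u)+pu/2\pi$, so that $\phi=\tilde a(-x)+b(x)$ on $\Sigma_0$. The cross terms in the integrand of $J$ form the derivative of $\tilde a(-x)\wedge b(x)$. They integrate to $(a(0)+b_0)\wedge p$. So $J-B$ is a polynomial in $(a,p)$, that is, in $j_\ell$. We conclude that $F_0=\sum_{n\le N}G_n[j_\ell]\,J^n$ for some polynomials $G_n$.

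To see that these are equicausal, take $f=(\cos v,\sin v)$, for which $J[f]=2\pi$. Then $(2\pi)^NG_N[j]$ is the coefficient of $\tau^{2N}$ in $F_0[s(j)+\tau f]$. It is thus a finite linear combination of equicausal functionals of $j$. Subtracting $\theta G_N\cdot J^N$ and descending in $N$, we find that every $G_n$ is equicausal.

Now $F-\sum_n\theta G_n\star J^{\star n}$ is invariant, has polynomial coefficients, and is divisible by $\hbar$. Dividing by $\hbar$ and repeating gives the result.
\end{proof}

\section*{Conclusions and Outlook}

For a single massless scalar field, the two descriptions of the chiral sector with which we began agree on every spacetime, both before and after quantisation. The algebra of \cite{CRV22} omits no chiral observable. Together with its anti-chiral partner and one zero mode, it determines the whole theory.

With more fields the circle carries further invariants, and passing to invariants no longer commutes with quantisation. Here our results are incomplete in two respects. For $d\geq3$, we have not shown that every classical invariant satisfying the condition of Theorem \ref{thm:YM} can be quantised; this would require control of the anomalies at all higher orders in $\hbar$. For $d\geq2$, we have not classified the non-polynomial invariants on the cylinder.

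It would also be interesting to treat interacting theories, such as the Wess--Zumino--Witten model. The support argument in Theorem \ref{thm:classical} does not depend on the details of the free field, and may be a useful starting point there.

\begin{thebibliography}{CRV22}

\bibitem[Bah04]{Bah04} D.~Bahns, \emph{The invariant charges of the Nambu--Goto string and canonical quantization}, arXiv:hep-th/0403108.

\bibitem[BDH16]{BDH16} C.~Brouder, N.~V.~Dang and F.~H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set}, Studia Math.\ 232 (2016).

\bibitem[BGS22]{BGS22} M.~Benini, L.~Giorgetti and A.~Schenkel, \emph{A skeletal model for 2d conformal AQFTs}, Commun.\ Math.\ Phys.\ 395 (2022), arXiv:2111.01837.

\bibitem[CDV02]{CDV02} A.~Connes and M.~Dubois-Violette, \emph{Yang--Mills algebra}, Lett.\ Math.\ Phys.\ 61 (2002).

\bibitem[Che57]{Che57} K.-T.~Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann.\ of Math.\ 65 (1957).

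\bibitem[Cio09]{Cio09} F.~Ciolli, \emph{Massless scalar free field in 1+1 dimensions I: Weyl algebras products and superselection sectors}, Rev.\ Math.\ Phys.\ 21 (2009).

\bibitem[CRV21]{CRV21} S.~Crawford, K.~Rejzner and B.~Vicedo, \emph{Lorentzian 2d CFT from the pAQFT perspective}, arXiv:2107.12347.

\bibitem[CRV22]{CRV22} S.~Crawford, K.~Rejzner and B.~Vicedo, \emph{Chirality in 2d pAQFT}, arXiv:2205.01003.

\bibitem[DL99]{DL99} V.~A.~Dolgushev and S.~L.~Lyakhovich, \emph{Polynomial gauge invariants of a bosonic string}, arXiv:hep-th/9910227.

\bibitem[DM06]{DM06} J.~Derezi\'nski and K.~A.~Meissner, \emph{Quantum massless field in 1+1 dimensions}, Lecture Notes in Physics 690, Springer (2006).

\bibitem[H\"or]{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer.

\bibitem[HRV23]{HRV23} E.~Hawkins, K.~Rejzner and B.~Visser, \emph{A novel class of functionals for perturbative algebraic quantum field theory}, arXiv:2312.15203.

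\bibitem[Poh82]{Poh82} K.~Pohlmeyer, \emph{A group-theoretical approach to the quantization of the free relativistic closed string}, Phys.\ Lett.\ B 119 (1982).

\bibitem[Reh00]{Reh00} K.-H.~Rehren, \emph{Chiral observables and modular invariants}, Commun.\ Math.\ Phys.\ 208 (2000), arXiv:hep-th/9903262.

\bibitem[Sch04]{Sch04} U.~Schreiber, \emph{Super-Pohlmeyer invariants and boundary states for non-abelian gauge fields}, arXiv:hep-th/0408161.

\end{thebibliography}
\end{document}
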